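\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\del{\partial}
\def\tr{{\rm tr}\,}
\def\L{\Lambda}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cM{{\cal M}}
\def\cT{{\cal T}}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large The Self-Dual Tensors with a Single Light Cone}

\vspace{10pt}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{20pt}

{\bf Abstract}

The non-linear self-duality equations whose waves all travel on one
light cone are classified in every dimension $D=4n+2\geq 6$, for any
number of tensors of the same chirality. The equations are required to
have a free weak-field limit, but no spacetime symmetry other than
translations is assumed, nor is an action. It is shown that interactions
are possible only for one tensor in six dimensions. In particular, the
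covariant five-brane equation has no analogue in ten dimensions. In six
dimensions the general solution is an eleven-parameter family, which is
obtained in closed form by applying an inversion to linear self-duality.
A single inequality decides whether a member of the family describes the
five-brane in a constant background.

\section{Introduction}

Antisymmetric tensors with real self-dual field strengths exist in
dimensions $D=4n+2$. A chiral two-form lives on the $M$-theory
five-brane, and a chiral four-form is part of type IIB supergravity. For
such a field the duality constraint and the Bianchi identity together
make up the equations of motion. To introduce a self-interaction is
therefore to replace the linear constraint by a non-linear one.

The best known constraint of this kind is that of the five-brane. Perry
and Schwarz \cite{ps} wrote it with five-dimensional covariance. Howe,
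Sezgin and West \cite{hsw}, starting from the superspace equations of
\cite{hs}, gave the equivalent six-dimensional form
\be
H_{abc}=(m^{-1})_a{}^d\,h_{dbc}\ ,\qquad
m_a{}^b=\delta_a^b-2k_a{}^b\ ,\qquad k_a{}^b=h_{acd}h^{bcd}\ ,
\label{hsw}
\ee
in which $h$ is linearly self-dual. The equation of motion is
\be
m^{ab}\del_a h_{bcd}=0\ . \label{eom}
\ee
It differs from the free equation only by a field-dependent frame, and
so all polarisations share one light cone. Gibbons and West \cite{gw}
drew attention to this absence of birefringence. They conjectured that
the five-brane is singled out by its propagation properties, as
Born--Infeld theory is in four dimensions \cite{boillat}.

It has since been found that Lorentz covariance alone allows many
interactions, in all dimensions $4n+2$ \cite{blm,blst1,aem}. They depend
on a function of one invariant in six dimensions, and on a function of 81
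invariants in ten \cite{hls}. The closest earlier result to ours is due to
Bandos, Lechner, Sorokin and Townsend \cite{blst2}. They considered one
tensor in six dimensions with a rotationally invariant Hamiltonian, and
showed that the five-brane is the only interacting theory of this kind
whose three dispersion relations coincide. Their calculation rests on the
fact that the Hamiltonian is a function of two scalars. We are not aware
of a corresponding result without rotational symmetry, for several
tensors, or in any higher dimension.

In this paper we treat all of these cases. In the next section we state
the results and determine the linearised equations of a theory with a
single cone. In section 3 we show that such a theory is free unless it
describes one tensor in six dimensions. In section 4 we extend
\eq{hsw} to a transformation which acts on all six-dimensional
Hamiltonian theories, and use it to construct an eleven-parameter family
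of equations. Section 5 shows that there are no others, and section 6
locates the five-brane in the family. We conclude in section 7.

\section{The Single-Cone Condition}

Let $D=2p$ with $p=2n+1\geq3$, and let $\L$ be the space of constant
$p$-forms on $\R^D$. We fix a constant volume form $\Omega$ and set
\be
X\wedge Y=\pr XY\,\Omega\ .
\ee
This pairing is antisymmetric. It vanishes on each of the spaces $\L^\pm$
of self-dual and anti-self-dual forms of the Minkowski metric $\eta$, and
makes them dual to one another. Their dimension is $N=\binom{D-1}{p}$. We
write $S^{(p)}$ for the action of a matrix $S_a{}^b$ on all the indices of
a form at once, and $\rho(S)$ for its action as a derivation. If $S$ is
traceless then $\pr{\rho(S)X}{Y}$ is symmetric in $X$ and $Y$. If $S$ is
also symmetric then $\rho(S)$ interchanges $\L^+$ and $\L^-$. For $r$
tensors we use $\L\otimes\R^r$ and sum the pairing over the extra label.

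By a {\it duality relation} we mean a connected smooth submanifold
$L\subset\L\otimes\R^r$ of dimension $rN$. The field equations are
\be
H(x)\in L\ ,\qquad dH=0\ .
\ee
We call $L$ {\it Hamiltonian} if the pairing vanishes on its tangent
spaces. When the electric field is a function of the magnetic field, this
says that it is locally the gradient of an energy density. Two relations
are {\it equivalent} if they are related by $H\to S^{(p)}H+H_0$, that is,
by a linear change of coordinates and a constant shift. This includes
constant rescalings of $H$.

A small wave with covector $\xi\neq0$ on a constant background $H$ has an
amplitude in the tangent space $A=T_HL$, and more precisely in
\be
A_\xi=\{a\in A:\ \xi\wedge a=0\}\ .
\ee
We say that $A$ has a {\it single cone} if there is a Lorentzian metric
$g$ such that
\be
\dim A_\xi=\begin{cases} r\ell & \xi \text{ null for } g\ ,\\
0&\text{otherwise}\ ,\end{cases}
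\qquad \ell=\tfrac12\binom{D-2}{p-1}\ . \label{cone}
\ee
Here $\ell$ is the number of polarisations of one free tensor. The
relation $L$ is {\it non-birefringent} if all its tangent spaces have a
single cone, where $g$ may depend on $H$. The spaces
$\L^\pm(g)\otimes\R^r$ of the free theories satisfy \eq{cone}. We call
them {\it metric subspaces}, and we call $H$ a {\it free point} of $L$ if
$T_HL$ is metric. For example, the origin is a free point of any equation
$H^-=F(H^+)$ in which $F$ has no constant or linear term.

We shall prove the following three statements.

\begin{itemize}
\item[(A)] {\it If $(D,r)\neq(6,1)$, a non-birefringent relation with a
free point is linear: it is an open subset of a translate of a metric
subspace.}

\item[(B)] {\it Let $(D,r)=(6,1)$, and let $L$ be a non-birefringent
relation which either has a free point or is Hamiltonian. Near any of its
points, $L$ is equivalent to the relation \eq{main} near $h=0$, for some
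constants $C\in\L^+$ and $\kappa\in\R$. If $L$ is tangent to $\L^+$ at the
origin, it coincides there with \eq{main} for a unique pair $(C,\kappa)$.
Conversely, \eq{main} is non-birefringent and Hamiltonian near $h=0$ for
all $(C,\kappa)$.}

\item[(C)] {\it The relation \eq{main} near $h=0$ is equivalent to
\eq{hsw} near some constant background, with either sign of the coupling,
if and only if $\kappa^2>4\lambda(C)$. Here $\lambda$ is the quartic
invariant defined in \eq{defs}.}
\end{itemize}

The rest of this section shows that, under the hypotheses of (A) or (B),
every tangent space is metric.

We first check that the cone depends smoothly on $A$. Choose a coordinate
$t$ with $A_{dt}=0$. The elements of $A$ are then $a=dt\wedge E+B$, where
$B$ is an arbitrary spatial $p$-form (with its label) and $E=MB$ for some
linear map $M$. For $\xi=\xi_0\,dt+\hat\xi$ with $\xi_0\neq0$, the equation
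$\xi\wedge a=0$ is equivalent to
\be
\xi_0B=TB\ ,\qquad TB:=\hat\xi\wedge MB\ .
\ee
The rank of $T$ is at most $2r\ell$, so
\be
\det(\xi_0-T)=\xi_0^{\,r(N-2\ell)}\,P(\xi)\ ,
\ee
where $P$ is homogeneous of degree $2r\ell$, monic in $\xi_0$, and
polynomial in $M$. Suppose that \eq{cone} holds, and let $q(\xi)$ be the
quadratic form of $g$, normalised to be monic in $\xi_0$. Then $P$
vanishes to order at least $r\ell$ on the cone of $q$. As $q$ is
irreducible and indefinite, it follows that
\be
P=q^{\,r\ell}\ . \label{pq}
\ee
Thus $q$ can be read off polynomially from the three leading coefficients
of $P$ in $\xi_0$.

This has two consequences. First, a limit of metric subspaces is metric
if it has a single cone. Second, the map $q\mapsto\L^+(q)\otimes\R^r$ has
a smooth left inverse on a whole neighbourhood of $\L^+\otimes\R^r$. The
metric subspaces therefore form a closed submanifold $\cM$ of a small
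such neighbourhood. If nearby subspaces are viewed as graphs of linear
maps $\L^+\otimes\R^r\to\L^-\otimes\R^r$, the tangent space to $\cM$ at
the zero map is
\be
\cT=\{\rho(s):\ s\ \text{symmetric and traceless}\}\ . \label{T}
\ee

We shall need some standard facts about totally null $p$-planes $U$ of
complex covectors \cite{chev}. They fall into two families, and $U$ and
$U'$ are in the same family exactly when $\dim(U\cap U')\equiv p$ modulo
2. The wedge product $\pi_U$ of a basis of $U$ is self-dual for one
family and anti-self-dual for the other. We call these forms {\it pure}.
The complexification of $\L^+$ is irreducible, so it is spanned by pure
forms. Unless stated otherwise our planes belong to the self-dual family.
Since $p$ is odd, {\it any two of them intersect}.

Let $W_\xi=(\L^+)_\xi$. It follows that a bilinear form $b$ on $\L^+$
which vanishes on $W_\xi\times W_\xi$ for every real null $\xi$ must be
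zero. Indeed, the space of such forms is Lorentz invariant. Its
complexification is then invariant under $SO(D,\C)$, which is transitive
on non-zero complex null covectors, so $b$ has the same property for
complex $\xi$. Taking $0\neq\xi\in U\cap U'$ gives $b(\pi_U,\pi_{U'})=0$
for all $U$ and $U'$.

We can now show that a subspace with a single cone which is sufficiently
close to $\L^+\otimes\R^r$ is metric. Otherwise there would be a sequence
of non-metric subspaces $A_j\to\L^+\otimes\R^r$ with single cones. By
\eq{pq} the cones converge to that of $\eta$, so after coordinate changes
tending to the identity we may assume that they all equal it. Write $A_j$
as the graph of $S_j\neq0$, and pass to a subsequence for which
$S_j/\|S_j\|\to S\neq0$. Let $\xi$ be null. The spaces $(A_j)_\xi$
converge to $W_\xi\otimes\R^r$, since all have dimension $r\ell$. Given
$a,a'\in W_\xi\otimes\R^r$, we can therefore find self-dual $a_j\to a$ with
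$a_j+S_ja_j\in(A_j)_\xi$. Two forms which are divisible by $\xi$ have zero
wedge product, and so
\be
0=\pr{a_j+S_ja_j}{a'}=\pr{S_ja_j}{a'}\ .
\ee
Hence $\pr{Sa}{a'}=0$. The preceding paragraph, applied to each pair of
labels, gives $S=0$, which is a contradiction.

The free points of a non-birefringent relation thus form a set which is
both open and closed. If there is one free point, every point is free.

It remains to deal with the other hypothesis in (B). Let $D=6$, $r=1$, and
let $A$ be a subspace with a single cone on which the pairing vanishes.
We take $g=\eta$ and let $t$ be the usual time. We claim first that the
waves are transverse, that is, $\iota_\xi a=0$ for $a\in A_\xi$. Write
$a=\xi\wedge\varphi$ and define a vector $w$ by
\be
\iota_w\Omega=\xi\wedge\varphi\wedge\varphi\ .
\ee
Since $\dim A_\xi$ is constant on the cone, $a$ can be extended smoothly
along any curve of null covectors. Differentiating $\xi\wedge a=0$ shows
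that $\dot a-\dot\xi\wedge\varphi$ is divisible by $\xi$. As $\dot a\in A$,
\be
0=a\wedge\dot a=\xi\wedge\varphi\wedge\dot\xi\wedge\varphi\ .
\ee
So $\dot\xi(w)=0$ for every $\dot\xi$ tangent to the cone, and $w$ is
proportional to $\xi$ with its index raised.

To see that $w$ is generically non-zero, choose $\varphi$ to be spatial.
Then $E=\xi_0\varphi$ and $B=\hat\xi\wedge\varphi$, and the time component
of $w$ is a non-zero multiple of $B\wedge E$. By \eq{pq}, $\xi_0$ is an
eigenvalue of $T$ of algebraic multiplicity three. It also has three
independent eigenvectors, so its left and right eigenspaces are paired
non-degenerately. The vanishing of $\pr{\cdot}{\cdot}$ on $A$ reads
$B\wedge MB'=B'\wedge MB$. This shows that the left eigenvectors are the
functionals $B\mapsto B\wedge E'$ with $a'\in A_\xi$. Thus $B\wedge E'$ is
a non-degenerate symmetric form on $A_\xi$, and $w\neq0$ for a dense set
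of $a$. For these $a$ the two-form $\varphi$ has rank four modulo $\xi$,
so that multiplication by $\varphi$ is injective on one-forms modulo
$\xi$. The identity $\iota_w\iota_w\Omega=0$ gives
$\xi\wedge\varphi\wedge\iota_w\varphi=0$. Hence
$\iota_wa=-\xi\wedge\iota_w\varphi=0$, and the claim follows.

We have shown that $A_\xi$ lies in the six-dimensional space
$Z_\xi=\xi\wedge\L^2(\xi^\perp/\xi)$. If $\zeta$ is null and not parallel
to $\xi$, the pairing between $Z_\xi$ and $Z_\zeta$ is non-degenerate. By
counting dimensions, $A_\zeta$ is the annihilator of $A_\xi$ in $Z_\zeta$.
A null rotation $R$ about $\xi$ acts trivially on $Z_\xi$, and therefore
maps $A_\zeta$ to $A_{R\zeta}$. The span of all the $A_\zeta$ is thus
invariant under all null rotations, which generate the connected Lorentz
group. The only non-zero proper invariant subspaces of $\L$ are $\L^\pm$,
so $A=\L^\pm$, as required.

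\section{The Self-Dual Tensor in $4n+2$ Dimensions}

Let $L$ be a relation all of whose tangent spaces are metric. By an
equivalence we can move any given point to the origin and make the
tangent space there equal to $\L^+\otimes\R^r$. Locally the relation is
then
\be
H^-=F(H^+)\ ,\qquad F(0)=0\ ,\qquad F'(0)=0\ , \label{graph}
\ee
and the derivative $F'$ takes its values in $\cM$. By \eq{T}, the second
derivative at the origin is
\be
F''(a,b)=\rho(s_a)\,b=\rho(s_b)\,a\ , \label{sym}
\ee
where $s_a$ is symmetric, traceless and linear in $a$. To prove (A) it is
enough to show that $s_a=0$. The point was arbitrary, so the tangent space
will then be constant along $L$.

For a symmetric traceless matrix $s$ we have
\be
\pr{\rho(s)\pi_U}{\pi_{U'}}=
\begin{cases}0&\text{if }\dim(U\cap U')\geq3\ ,\\
c\,s(\xi,\xi),\quad c\neq0&\text{if }U\cap U'=\C\xi\ .\end{cases}
\label{pure}
\ee
To see this, use bases of $U$ and $U'$ which extend a basis of $U\cap U'$.
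Each term of $\rho(s)\pi_U$ has only one factor changed. In the first case
every term still has a factor in common with $\pi_{U'}$. In the second
case only the term in which $\xi$ is replaced by $s\xi$ survives. This
term measures the component of $s\xi$ outside $U+U'=\xi^\perp$.

Given $U'$ and $0\neq\xi\in U'$, there is always a plane $U''$ with
$U'\cap U''=\C\xi$, and it is in the same family because $p$ is odd. Also,
a traceless $s$ which vanishes on all null covectors is zero. So
\eq{pure} shows, in particular, that $\rho(s)$ vanishes on $\L^+$ only if
$s=0$.

Suppose now that $r\geq2$. Take $a$ and $b$ in \eq{sym} to carry
different labels. Then $\rho(s_a)b$ and $\rho(s_b)a$ carry different
labels too, and so both vanish. Hence $s_a=0$.

Suppose next that $r=1$ and $p\geq5$. The expression
$\pr{\rho(s_a)b}{c}$ is symmetric in $b$ and $c$, and by \eq{sym} it is
symmetric in $a$ and $b$. It is therefore totally symmetric. Fix a plane
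$U$ and a null covector $\xi$. There is a plane $U'$ which contains $\xi$
and has
\be
\dim(U\cap U')\geq p-2\geq3\ . \label{three}
\ee
If $\xi\in U$ we take $U'=U$. If not, we choose a null basis
$u_i,\bar u_i$, with $u_i\cdot\bar u_j=\delta_{ij}$, such that the $u_i$
span $U$ and $\bar u_1=\xi$. We then let $U'$ be spanned by
$\bar u_1,\bar u_2,u_3,\ldots,u_p$. Now choose $U''$ with
$U'\cap U''=\C\xi$, and denote the three pure forms by
$\pi,\pi',\pi''$. Using total symmetry and both lines of \eq{pure} we find
\be
c\,s_\pi(\xi,\xi)=\pr{\rho(s_\pi)\pi'}{\pi''}
=\pr{\rho(s_{\pi''})\pi}{\pi'}=0\ .
\ee
Thus $s_\pi=0$ for every pure form $\pi$, and hence $s_a=0$ for all $a$.
This proves (A). For $p=3$ the argument fails precisely at \eq{three}.

\section{The 6D Self-Duality Equations}

From now on $D=6$ and $r=1$. We put
$*X^{abc}=\frac16\epsilon^{abcdef}X_{def}$ with $\epsilon^{012345}=1$, and
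take $\Omega=\frac14dx^0\wedge\cdots\wedge dx^5$, so that
$\pr XY=\frac23X_{abc}\,{*Y}^{abc}$. For any three-form $X$ we define
\be
(K_X)_a{}^b=2X_{acd}\,{*X}^{bcd}\ ,\qquad
\lambda(X)=\tfrac16\tr K_X^2\ ,\qquad
X^\#=\tfrac13\rho(K_X)X\ . \label{defs}
\ee
The traceless matrix $K_X$ does not depend on the metric, since
\be
\tr(SK_X)=\pr{\rho(S)X}{X} \label{mom}
\ee
for all $S$. For a self-dual or anti-self-dual form it is symmetric, so
that $X^\#$ has the opposite duality. In the notation of \eq{hsw},
$K_h=2k$.

These objects were studied by Hitchin \cite{hitchin}. He showed that
$\lambda(X)>0$ if and only if $X=\alpha+\beta$, where $\alpha$ and $\beta$
are real and decomposable and $\sigma:=\pr\alpha\beta\neq0$. The
covectors then split into the three-planes of $\alpha$ and $\beta$, on
which $K_X$ equals $\sigma$ and $-\sigma$ respectively. Thus
$\lambda=\sigma^2$ and $X^\#=\sigma(\alpha-\beta)$. Since
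$\pr{\alpha}{d\alpha}=\pr{\beta}{d\beta}=0$, we obtain
\be
\begin{gathered}
K_X^2=\lambda\ ,\qquad X^\#_{abc}=(K_X)_a{}^dX_{dbc}\ ,\qquad
d\lambda=2\pr{X^\#}{dX}\ ,\\
K_{X^\#}=-\lambda K_X\ ,\qquad (X^\#)^\#=-\lambda^2X\ ,\qquad
\pr{X}{X^\#}=-2\lambda\ .
\end{gathered}\label{ids}
\ee
These identities are polynomial, so they hold for all $X$.

Consider any Hamiltonian relation, and denote its points by $X$. The
one-form $\pr{X}{dX}$ is closed on it, so locally there is a function
$\tau$ on the relation with
\be
d\tau=\pr{X}{dX}\ .
\ee
We generalise \eq{hsw} by replacing the unit matrix in $m$ by $\tau$. That
is, wherever $\tau^2\neq\lambda(X)$, we set
\be
m=\tau-K_X\ ,\qquad H_{abc}=(m^{-1})_a{}^dX_{dbc}
=\frac{\tau X_{abc}+X^\#_{abc}}{\tau^2-\lambda(X)}\ . \label{inv}
\ee
The variables $(X,\tau)$ and the quartic norm $\tau^2-\lambda(X)$ are
those of the quasiconformal realisation of $E_{6(6)}$ found by
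G\"unaydin, Koepsell and Nicolai \cite{gkn}. The map \eq{inv} is the
analogue of conformal inversion in that geometry. We need only one of its
properties, namely that variations along the relation obey
\be
\delta H=\big(\tau^2-\lambda(X)\big)\,(m^{-1})^{(3)}\,\delta X\ .
\label{dH}
\ee

Both sides of \eq{dH} are rational in $X$ and $\tau$ once we substitute
$\delta\tau=\pr{X}{\delta X}$, so it is enough to check it for
$X=\alpha+\beta$. The eigenvalues of $m$ on the two planes are
$u=\tau-\sigma$ and $v=\tau+\sigma$, and $H=\alpha/u+\beta/v$. Write
$\delta\alpha=\mu\alpha+\alpha_1$ and $\delta\beta=\nu\beta+\beta_1$. Here
$\alpha_1$ has two legs in the plane of $\alpha$ and one in that of
$\beta$, and conversely for $\beta_1$. Then
$\delta\sigma=(\mu+\nu)\sigma$ and $\delta\tau=(\nu-\mu)\sigma$, so that
$\delta u=-2\mu\sigma$ and $\delta v=2\nu\sigma$. Therefore
\be
\delta H=\frac{v}{u^2}\,\mu\alpha+\frac1u\,\alpha_1+\frac1v\,\beta_1
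+\frac{u}{v^2}\,\nu\beta\ .
\ee
The four coefficients are $uv$ times the corresponding eigenvalues of
$(m^{-1})^{(3)}$, which proves \eq{dH}.

Thus \eq{inv} turns a Hamiltonian relation into another one. It changes
each tangent space only by a linear transformation of spacetime, and so
it takes metric subspaces to metric subspaces. The field equation $dH=0$
becomes
\be
m_{[a}{}^e\,\del_{|e|}X_{bcd]}=0\ . \label{geom}
\ee
If $X=h$ is self-dual then $\tau$ is constant. For $\tau=1$ we recover
\eq{hsw} from \eq{inv}, and \eq{eom} from \eq{geom}.

We now apply the inversion to a linear relation which does not pass
through the origin,
\be
X=\chi+C\ ,\qquad \tau=-\kappa+\pr C\chi\ ,
\ee
where $\chi\in\L^-$ is variable, while $C\in\L^+$ and $\kappa\in\R$ are
constant. To evaluate \eq{inv} we need the identity
\be
\lambda(\chi+C)=\lambda(\chi)+\lambda(C)+\pr C\chi^2+\tr(K_\chi K_C)\ .
\label{split}
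\ee
The term linear in $C$ is $2\pr{\chi^\#}{C}$, which vanishes because both
forms are self-dual. The term linear in $\chi$ vanishes in the same way.
In spinor notation $\L^+$ is the ${\bf 10}$ of symmetric $4\times4$
matrices, and its symmetric square is ${\bf 35}+{\bf 20}'$. There are
therefore just two invariants quadratic in each of $C$ and $\chi$. To fix
their coefficients, first take $C$ and $\chi$ to be complementary pure
forms. Then $K_C=K_\chi=0$ and $\lambda(\chi+C)=\pr C\chi^2$. Next take
$\chi=C^\#$. The biquadratic term on the left of \eq{split} is then
$-2\lambda(C)^2$, while by \eq{ids} the two on the right are
$4\lambda(C)^2$ and $-6\lambda(C)^2$. This establishes \eq{split}.
Differentiating it, with the aid of \eq{mom} and \eq{ids}, gives
\be
(\chi+C)^\#=\chi^\#+C^\#+\pr C\chi\,(C-\chi)+\rho(K_C)\chi+\rho(K_\chi)C\ .
\ee
Hence
\begin{align}
\tau X+X^\#&=\chi^\#+C^\#-\kappa(\chi+C)+2\pr C\chi C
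+\rho(K_C)\chi+\rho(K_\chi)C\ ,\nonumber\\
\tau^2-\lambda(X)&=\kappa^2-2\kappa\pr C\chi-\lambda(\chi)-\lambda(C)
-\tr(K_\chi K_C)\ . \label{nd}
\end{align}

Weak fields $H$ correspond to large $\chi$. We therefore put
$\chi=h^\#/\lambda(h)$ with $h$ self-dual. By \eq{ids},
\be
K_\chi=-\frac{K_h}{\lambda(h)}\ ,\qquad
\chi^\#=-\frac{h}{\lambda(h)}\ ,\qquad
\lambda(\chi)=\frac1{\lambda(h)}\ .
\ee
In particular the change of variables is invertible, with
$h=-\chi^\#/\lambda(\chi)$. Multiplying both lines of \eq{nd} by
$-\lambda(h)$, we arrive at
\be
\boxed{\begin{aligned}
Q\,H&=h+\rho(K_h)C+\kappa h^\#-\rho(K_C)h^\#-2\pr{C}{h^\#}\,C
+\lambda(h)\,(\kappa C-C^\#)\ ,\\[2pt]
Q&=1-\tr(K_hK_C)+2\kappa\pr{C}{h^\#}-\big(\kappa^2-\lambda(C)\big)\lambda(h)\ .
\end{aligned}} \label{main}
\ee
This is the family referred to in (B). For $C=0$ and $\kappa=1$ it reduces
to $H=(1+2k)h/(1-\frac23\tr k^2)$, which is \eq{hsw}.

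Equation \eq{main} is regular at $h=0$, where $H^+=h+O(h^3)$. It therefore
defines a relation of the form \eq{graph}, with
\be
F(h)=\rho(K_h)C+\kappa\,h^\#+O(h^4)\ . \label{jet}
\ee
By \eq{dH} its tangent spaces near the origin are metric wherever
$\lambda(h)\neq0$. Such points are dense and $\cM$ is locally closed, so
all the tangent spaces near the origin are metric. The relation is thus
non-birefringent and Hamiltonian, which is the converse part of (B).

\section{Uniqueness in Six Dimensions}

Let $L$ satisfy the hypotheses of (B). By section 2 all its tangent spaces
are metric, so near any point we can bring it to the form \eq{graph}. The
condition that $F'$ lies in $\cM$ can be written as
\be
\Psi(F')=0\ , \label{psi}
\ee
where $\Psi$ is a smooth submersion whose derivative at zero has kernel
$\cT$. We shall show by Cartan's method of prolongation that a solution is
fixed by its quadratic and cubic terms.

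For $j\geq2$, let $\cT_j$ be the space of symmetric $j$-linear maps $G$
from $\L^+$ to $\L^-$ such that $G(a_1,\ldots,a_{j-1},\,\cdot\,)$ always
lies in $\cT$. Differentiate \eq{psi} $j-1$ times at the origin. One sees
that if two solutions have the same derivatives of order less than $j$,
then their $j$th derivatives differ by an element of $\cT_j$. We claim
that
\be
\dim\cT_2\leq10\ ,\qquad\dim\cT_3\leq1\ ,\qquad\cT_4=0\ . \label{dims}
\ee

The argument uses the known link between prolongations and secant
varieties \cite{lm}. For $G\in\cT_j$ the form
$\pr{G(a_1,\ldots,a_j)}{a_{j+1}}$ is totally symmetric. So $G$ is
determined by the polynomial
\be
f(h)=\pr{G(h,\ldots,h)}{h}
\ee
of degree $j+1$. By the first line of \eq{pure}, the multilinear form
vanishes whenever two of its arguments are the same pure form. It follows
that $f$ vanishes on any sum of $j$ pure forms. In spinor notation $h$ is a
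complex symmetric $4\times4$ matrix, and the pure forms are the matrices
of rank one. Thus $f$ vanishes on all matrices of rank at most $j$.

For $j=4$ this gives $f=0$. For $j=3$ the quartic $f$ must be a multiple
of the irreducible polynomial $\det h$. For $j=2$ we use the decomposition
of the cubics into three inequivalent irreducible representations, of
dimensions 84, 126 and 10. Their highest weight vectors are $h_{11}^3$,
$h_{11}(h_{11}h_{22}-h_{12}^2)$ and the leading $3\times3$ minor. Only the
last vanishes on all matrices of rank two. This proves \eq{dims}.

The solutions \eq{jet} attain these bounds. The map which sends $C$ to the
quadratic term $\rho(K_h)C$ is Lorentz covariant and non-zero, so it is
injective, and these terms fill $\cT_2$. For fixed $C$, varying $\kappa$
changes the cubic term by a non-zero multiple of $h^\#$, and these
differences fill $\cT_3$. There is therefore exactly one pair $(C,\kappa)$
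for which \eq{main} has the same derivatives at the origin as the given
$F$, up to third order.

To finish, differentiate \eq{psi} three times at a general point near the
origin. The result is a linear equation for the fourth derivative
$F^{(4)}$. Its coefficients depend smoothly on $F'$, and its inhomogeneous
term depends smoothly on $F'$, $F''$ and $F'''$. At $F'=0$ the linear
operator has kernel $\cT_4=0$. It is therefore injective for small $F'$,
with a smooth left inverse, and every solution satisfies
\be
F^{(4)}=\Phi(F',F'',F''')
\ee
for one and the same smooth function $\Phi$. Along each ray from the
origin this is a system of ordinary differential equations for $F$ and
its first three derivatives. Two solutions with the same initial data
thus agree near the origin, and (B) is proved.

If the relation \eq{graph} is invariant under spatial rotations, then so
is $C$, by uniqueness. As $\L^+$ is irreducible under $SO(5)$, this forces
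$C=0$. For theories which are regular at zero field we thus recover the
result of \cite{blst2}, without assuming that a Hamiltonian exists.

\section{The Five-Brane in a Constant Background}

Some of the relations with $C\neq0$ must be the five-brane equation
expanded about a constant field. To identify them we take \eq{inv} with
$X=h$ self-dual and $\tau$ a non-zero constant. Up to rescalings this is
\eq{hsw} if $\tau>0$, and \eq{hsw} with the opposite sign of the coupling
if $\tau<0$. Choose a background $h_0$ with
$\lambda_0:=\lambda(h_0)\neq\tau^2$. Subtract $H(h_0)$ from $H$, and apply
the inverse of the linear map in \eq{dH}, evaluated at $h_0$. This is an
equivalence, and the resulting relation is tangent to $\L^+$ at the
origin. By (B) it is a member of the family \eq{main}. We shall show that
its parameters are
\be
C=\frac{\tau\,h_0}{\tau^2-\lambda_0}\ ,\qquad
\kappa=\frac{\tau\,(\tau^2+\lambda_0)}{(\tau^2-\lambda_0)^2}\ .
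\label{ck}
\ee
A three-form parameter which is linearly self-dual in the effective metric
of the five-brane is familiar from the work of Berman et al.\
\cite{berman} on open membranes.

By \eq{jet}, $C$ and $\kappa$ are rational functions of $h_0$. It is
therefore enough to treat the non-empty open set $\lambda_0>0$. There we
can write $h_0=ye$, with $e=\alpha+\beta$ and $\pr\alpha\beta=1$, so that
$e^\#=\alpha-\beta$ and $\lambda_0=y^4$. The planes of $\alpha$ and $\beta$
are orthogonal, being eigenspaces of the symmetric matrix $K_e$. The
background is thus invariant under $SO_0(1,2)\times SO(3)$. The only
self-dual forms with this symmetry are the multiples of $e$, so $C=ce$.

Along the line of multiples of $e$ we have
\be
H(ye)=\frac{y}{u}\,\alpha+\frac{y}{v}\,\beta\ ,\qquad
u=\tau-y^2\ ,\qquad v=\tau+y^2\ .
\ee
Replace $y$ by $y+\varepsilon$. The equivalence described above subtracts
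the background value of each coefficient and divides it by its first
derivative. The result is
\be
(\varepsilon+a_2\varepsilon^2+a_3\varepsilon^3)\,\alpha
+(\varepsilon+b_2\varepsilon^2+b_3\varepsilon^3)\,\beta+O(\varepsilon^4)\ ,
\ee
where
\be
a_2=\frac{y}{v}+\frac{2y}{u}\ ,\quad
b_2=-\frac{y}{u}-\frac{2y}{v}\ ,\quad
a_3-a_2^2=\frac{\tau}{v^2}\ ,\quad
b_3-b_2^2=-\frac{\tau}{u^2}\ .
\ee
Writing this form as $ze+z'e^\#$ and eliminating $\varepsilon$, we find
\be
z'=\tfrac12(a_2-b_2)\,z^2
+\tfrac12\left[(a_3-a_2^2)-(b_3-b_2^2)\right]z^3+O(z^4)\ .
\ee
On the other hand, \eq{jet} gives $z'=3cz^2+\kappa z^3+O(z^4)$. Hence
$c=\tau y/uv$ and $\kappa=\frac12\tau(u^{-2}+v^{-2})$, which is \eq{ck}.

It follows from \eq{ck} that
\be
\Delta:=\kappa^2-4\lambda(C)=\frac{\tau^2}{(\tau^2-\lambda_0)^2}>0\ .
\ee
The sign of $\Delta$ is unchanged by equivalences which fix the origin
and the tangent space $\L^+$. Such an equivalence preserves the light
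cone, and so consists of an orientation-preserving Lorentz transformation
and a rescaling $H\to\mu H$. The first leaves $\Delta$ invariant. The
second sends $(C,\kappa)$ to $(C/\mu,\kappa/\mu^2)$. Thus $\Delta>0$ is
necessary for equivalence with the five-brane.

Conversely, suppose that $\Delta>0$. Let $\gamma$ be a non-zero root of
$\gamma^2-\kappa\gamma+\lambda(C)=0$, and define $\mu$ by
$\mu^{-1}=\gamma-\lambda(C)/\gamma=\pm\sqrt\Delta$. For $h_0=\mu C$ and
$\tau=\gamma\mu^2$ we have $\tau^2-\lambda_0=\gamma\mu^3\neq0$, and
\eq{ck} returns the given $C$ and $\kappa$. This proves (C).

\section{Conclusions}

We have found all the self-duality equations with a free weak-field limit
and a single light cone in dimensions $4n+2\geq6$. Interactions occur only
for one tensor in six dimensions, where the general equation is
\eq{main}. No action was assumed, but each of the equations turns out to
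be Hamiltonian.

In particular, the covariant formulation of \cite{hsw} cannot be carried
over to the chiral four-form. Suppose that the field equations of a
duality relation can be put in the form $m^{ab}(h)\del_ah_{bc\ldots}=0$,
with $h$ self-dual and $m$ invertible. Then its waves have the single cone
on which $m^{ab}\xi_a$ is null. By (A), such a theory in $D\geq10$ is free
if it has a free weak-field limit. Section 2 shows that it is even enough
for one tangent space to be sufficiently close to a metric subspace. The
result therefore also applies, at small coupling and on any connected
region where they are smooth, to the conformal models of \cite{hls}, which
are singular at $H=0$.

In six dimensions, the five-brane is singled out by the absence of
birefringence once rotational symmetry is imposed. Without that symmetry
the answer is larger, even after constant backgrounds and changes of
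coordinates are allowed for. The equations with $\Delta=0$ are limits of
five-brane equations, and those with $\Delta<0$ form an open set which is
not reached from any real background. Since $\lambda\geq0$ on real
self-dual forms \cite{gw}, every equation with $\kappa=0$ and $C\neq0$ is
an interacting example which is inequivalent to the five-brane. All of
these theories arise from linear self-duality by the inversion \eq{inv}.

Some questions are left open. For $(D,r)\neq(6,1)$ we have not determined
whether there are subspaces with a single cone far from the metric ones,
and this is why (A) assumes a free point. Degenerate cones, such as that
of the tensionless five-brane, are excluded by our definition. We have not
considered theories which are free of shocks but birefringent. Finally, it
would be interesting to know whether the equations with $\Delta\leq0$ have
supersymmetric extensions, and whether the inversion extends to the full
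tensor multiplet.

\begin{thebibliography}{99}

\bibitem{ps} M. Perry and J.H. Schwarz, {\it Interacting chiral gauge
fields in six dimensions and Born--Infeld theory}, Nucl. Phys. {\bf B489}
(1997) 47, hep-th/9611065.

\bibitem{hsw} P.S. Howe, E. Sezgin and P.C. West, {\it The six-dimensional
self-dual tensor}, Phys. Lett. {\bf B400} (1997) 255, hep-th/9702111.

\bibitem{hs} P.S. Howe and E. Sezgin, {\it $D=11$, $p=5$}, Phys. Lett.
{\bf B394} (1997) 62, hep-th/9611008.

\bibitem{gw} G.W. Gibbons and P.C. West, {\it The metric and strong
coupling limit of the M5-brane}, J. Math. Phys. {\bf 42} (2001) 3188,
hep-th/0011149.

\bibitem{boillat} G. Boillat, {\it Nonlinear electrodynamics: Lagrangians
and equations of motion}, J. Math. Phys. {\bf 11} (1970) 941.

\bibitem{blm} G. Buratti, K. Lechner and L. Melotti, {\it Self-interacting
chiral $p$-forms in higher dimensions}, arXiv:1909.10404.

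\bibitem{blst1} I. Bandos, K. Lechner, D. Sorokin and P.K. Townsend, {\it
On $p$-form gauge theories and their conformal limits}, JHEP {\bf 03}
(2021) 022, arXiv:2012.09286.

\bibitem{aem} Z. Avetisyan, O. Evnin and K. Mkrtchyan, {\it Nonlinear
(chiral) $p$-form electrodynamics}, arXiv:2205.02522.

\bibitem{hls} J. Hutomo, K. Lechner and D.P. Sorokin, {\it On non-linear
chiral 4-form theories in $D=10$}, arXiv:2509.14351.

\bibitem{blst2} I. Bandos, K. Lechner, D. Sorokin and P.K. Townsend, {\it
Trirefringence and the M5-brane}, arXiv:2303.11485.

\bibitem{chev} C. Chevalley, {\it The Algebraic Theory of Spinors},
Columbia University Press (1954).

\bibitem{hitchin} N. Hitchin, {\it The geometry of three-forms in six
dimensions}, J. Diff. Geom. {\bf 55} (2000) 547, math/0010054.

\bibitem{gkn} M. G\"unaydin, K. Koepsell and H. Nicolai, {\it Conformal
and quasiconformal realizations of exceptional Lie groups}, Commun. Math.
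Phys. {\bf 221} (2001) 57, hep-th/0008063.

\bibitem{lm} J.M. Landsberg and L. Manivel, {\it On the projective
geometry of rational homogeneous varieties}, Comment. Math. Helv. {\bf 78}
(2003) 65.

\bibitem{berman} D.S. Berman, M. Cederwall, U. Gran, H. Larsson,
M. Nielsen, B.E.W. Nilsson and P. Sundell, {\it Deformation independent
open brane metrics and generalized theta parameters}, hep-th/0109107.

\end{thebibliography}

\end{document}
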